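\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nil}{\mathfrak n}
\newcommand{\orbit}{\mathcal O}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\CC}{\mathbf C}

\title{The nilpotent orbit of a typical ad-nilpotent ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper determines the generic Jordan type of a uniformly random ad-nilpotent ideal in a classical Lie algebra of large rank. After rescaling, the Young diagram converges to a random curve, given by an explicit functional of the Brownian excursion in type $A$ and of the Brownian meander in types $B$, $C$ and $D$. We also estimate the number $N_\lambda$ of ideals of $\gl_n$ with Jordan type $\lambda$. The largest of these classes contains a proportion $\exp(-n^{1/3+o(1)})$ of all ideals, whereas the class of a typical ideal contains a proportion $\exp(-\Theta(\sqrt n))$. Two applications are given, one to the dimension of the orbit and one to a question of Fenn and Sommers about $N_\lambda$ and $N_{\lambda^*}$. Finally, we answer their question about inner and outer moves.
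\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a classical group over $\CC$ with Lie algebra $\g$. Let $B$ be a Borel subgroup and $\nil$ the nilradical of its Lie algebra. By an \emph{ideal} we mean a $B$-stable subspace of $\nil$, also known as an ad-nilpotent ideal. For an ideal $I$ there is one nilpotent orbit $\orbit_I$ whose intersection with $I$ is dense. We write $\lambda_I$ for its Jordan type in the natural representation.

In $\gl_n$ the number of ideals is the Catalan number $\Cat_n$, and $\lambda_I$ is computed by an algorithm of Gerstenhaber \cite{Ge}. Fenn and Sommers \cite{FS} proved that the fibers of $I\mapsto\lambda_I$ are the equivalence classes for an elementary operation, the basic move. They then asked for the cardinalities $N_\lambda$ of these classes. In their tables $N_\lambda$ is close to $N_{\lambda^*}$, where $\lambda^*$ is the dual partition, and they suggested that the two numbers may be related. The largest part of $\lambda_I$ and its number of parts do have the same distribution, by a theorem of Andrews, Krattenthaler, Orsina and Papi \cite{AKOP}. It is the distribution of the height of a Dyck path, studied by de Bruijn, Knuth and Rice \cite{dBKR}.

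This paper describes the whole partition $\lambda_I$ in large rank. The model is the theory of the Plancherel measure. There the diagram has a deterministic limit shape \cite{LS}, \cite{VK1}, and both the largest and the typical probability of a partition are $\exp(-\Theta(\sqrt n))$ \cite{VK2}. Ideals behave differently in both respects. The limit shape is random (Theorem \ref{thmA}), and the largest classes are far larger than the typical ones (Theorem \ref{thmB}). We deduce in Section \ref{applications} that the distributions $N_\lambda$ and $N_{\lambda^*}$ become mutually singular. Section \ref{combinatorics} contains bounds for each individual $N_\lambda$ and two transitivity results asked for in \cite{FS}.

The closest earlier work is that of Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP}, who used the Brownian excursion to describe distances and clique counts in a random unit interval graph. In type $A$, the two endpoints of our curve have the limiting joint law of the height and width of a random tree. That law was found by Chassaing, Marckert and Yor \cite{CMY}, and Janson \cite{Ja} showed that it is not symmetric.

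We do not obtain a closed formula for $N_\lambda$, and that part of the problem in \cite{FS} remains open. The exponents in our two bounds for the largest class also differ by a factor $(\log n)^{2/3}$.

\section{The limit shape}

Let $\g$ be $\gl_n$ or a simple Lie algebra of type $B_n$, $C_n$ or $D_n$. The rescaled diagram of an ideal $I$ is the region under the graph of
$$f_I(x):=n^{-1/2}(\lambda_I)_{\lfloor x\sqrt n\rfloor+1},\qquad x\ge0.$$

\begin{defn}
For a continuous function $E:[0,1]\to[0,\infty)$ that is positive on $(0,1)$, set
$$\Lambda_E(x):=\int_{\{t\,:\,E(t)>x\}}\frac{dt}{E(t)},\qquad x\ge 0.$$
\end{defn}

By Fubini's theorem,
\begin{equation}\label{tail}
\int_x^\infty\Lambda_E(y)\,dy=\int_0^1\Big(1-\frac{x}{E(t)}\Big)_+dt,
\end{equation}
where $a_+=\max(a,0)$. In particular $\Lambda_E$ has integral $1$. We can now state the two main results.

\begin{thm}\label{thmA}
Let $I_n$ be a uniformly random ideal of $\g$, and let $n\to\infty$.
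\begin{enumerate}
\item For $\gl_n$, let $E$ be $\sqrt2$ times the Brownian excursion of length one. The $I_n$ and $E$ can be defined on one probability space so that
$$\sup_{x\ge0}|f_{I_n}(x)-\Lambda_E(x)|\to0\quad\text{in probability.}$$
\item In types $B_n$, $C_n$ and $D_n$, let $E$ be $\sqrt2$ times the Brownian meander of length one. Then $f_{I_n}$ converges in distribution to $2\Lambda_E$ in $L^1(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmB}
Let $\g=\gl_n$.
\begin{enumerate}
\item There are constants $c,C>0$ such that for all large $n$,
$$\exp\big(-Cn^{1/3}(\log n)^{2/3}\big)\le\max_\lambda\frac{N_\lambda}{\Cat_n}\le\exp\big(-cn^{1/3}\big).$$
\item For each $\delta>0$ there is $c_\delta>0$ such that for all large $n$, a proportion at least $1-\delta$ of the ideals $I$ satisfy
$$\exp(-3\sqrt n)\le\frac{N_{\lambda_I}}{\Cat_n}\le\exp(-c_\delta\sqrt n).$$
\end{enumerate}
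\end{thm}

Below, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

\section{Preliminaries}

In this section $\g=\gl_n$, the group $B$ is upper triangular, and $t_{ij}$ is a matrix unit. We regard a Dyck path as its height function $D:\{0,\dots,2n\}\to\mathbf Z_{\ge0}$ and put $H:=\max D$. Let $u_i$ and $d_i$ be the times at which the $i$-th up step and the $i$-th down step end. Dyck paths correspond bijectively to ideals by the rule
$$t_{ij}\in I\iff d_i<u_j.$$
When this holds we write $i\prec j$. This defines a partial order $P_I$ on $\{1,\dots,n\}$. The minimal roots of $I$ correspond to the valleys of $D$.

Put $\lambda=\lambda_I$ and $\mu=\lambda^*$. We use three known facts.
\begin{enumerate}
\item[(F1)] The largest union of $k$ chains of $P_I$ has $\lambda_1+\dots+\lambda_k$ elements. Moreover $P_I$ is a disjoint union of chains of sizes $\lambda_1,\lambda_2,\dots$ (\cite{Ge}, \cite[Section 6]{FS}).
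\item[(F2)] The largest union of $j$ antichains has $\mu_1+\dots+\mu_j$ elements. This follows from (F1) by Greene's theorem \cite{Gr}.
\item[(F3)] The statistics $\lambda_1$ and $H$ have the same distribution (\cite[Theorem 4.4]{AKOP}, \cite[Section 6.2]{FS}).
\end{enumerate}

The \emph{window} at time $t$ is
\begin{equation}\label{window}
W_t:=\{i\mid u_i\le t<d_i\}=\{i\mid |2i-1-t|<D(t)\}.
\end{equation}
The second description holds because there have been $(t+D(t))/2$ up steps and $(t-D(t))/2$ down steps by time $t$. Thus $W_t$ is an interval of $D(t)$ integers, and both of its ends move weakly to the right as $t$ grows.

Two elements of $P_I$ are incomparable exactly when their intervals $[u_i,d_i)$ meet. So the antichains are the subsets of windows, and $\mu_1=H$. The window at time $d_a-1$ has least element $a$. Starting from $a=1$, we can therefore cut $\{1,\dots,n\}$ into consecutive windows, which we call the \emph{blocks} of $I$. Their least elements form a chain, so there are $\lambda_1$ blocks.

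For a partition $\lambda$ and an integer $k\ge1$, let $R_k(\lambda):=\lambda_{k+1}+\lambda_{k+2}+\cdots$. This equals $\max_{j\geq 0}(\mu_1+\dots+\mu_j-jk)$. By (F2),
\begin{equation}\label{price}
R_k(\lambda_I)=\max_{S\subset\{0,\dots,2n\}}\Big(\Big|\bigcup_{t\in S}W_t\Big|-k|S|\Big).
\end{equation}
Only windows with more than $k$ elements are needed in this maximum. Both theorems rest on \eqref{price}.

The first lemma approximates $R_k$ by a sum along the path. Let
$$\omega:=\max\{|D(s)-D(t)|\ :\ |s-t|\le H\}.$$

\begin{lem}\label{estimate}
Let $r\le n$ and let $\nu$ be the partition of the ideal $I\cap\gl_r$, where $\gl_r$ is the upper left corner. For $k\ge1$,
$$\Big|R_k(\nu)-\sum_{i=1}^r\Big(1-\frac{k}{D(2i-1)}\Big)_+\Big|\le\frac{r\omega}{k}+H.$$
\end{lem}

\begin{proof}
Let $\phi(x)=1-k/x$ for $x\ge k$ and $\phi(x)=0$ for $x\le k$. This function is weakly increasing with Lipschitz constant $1/k$. Put $h_i=D(2i-1)$. By \eqref{window}, every window containing $i$ has between $h_i-\omega$ and $h_i+\omega$ elements.

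By (F2), $R_k(\nu)$ is the maximum of $\sum_A(|A|-k)$ over families of disjoint antichains $A\subset\{1,\dots,r\}$. Every antichain satisfies
$$|A|-k\le\sum_{i\in A}\phi(|A|)\le\sum_{i\in A}\big(\phi(h_i)+\omega/k\big),$$
which gives the upper bound for $R_k(\nu)$.

The blocks contained in $\{1,\dots,r\}$ miss fewer than $H$ of its elements. Each of these blocks $A$ satisfies
$$(|A|-k)_+=\sum_{i\in A}\phi(|A|)\ge\sum_{i\in A}\big(\phi(h_i)-\omega/k\big).$$
The family of those with $|A|>k$ gives the lower bound.
\end{proof}

The second lemma finds corners of the path whose effect on $\lambda_I$ can be detected exactly. The \emph{skeleton} of $D$ is the sequence $Z(j):=D(2j)/2$ for $0\le j\le n$. It determines $D(2j-1)$ unless $Z(j-1)=Z(j)\ge1$. In that case $D(2j-1)=2Z(j)\pm1$, and all these signs may be chosen freely.

\begin{defn}
An index $j$ is a \emph{summit of height $z$} if $Z(j-1)=Z(j)=z\ge1$ and $Z(l)<z$ for every other index $l$ with $j-1-2z\le l\le j+2z$. Let $M(I)$ be the number of distinct heights of summits.
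\end{defn}

\begin{lem}\label{flip}
Let $j$ be a summit of height $z$. Let $D^+$ and $D^-$ be paths with this skeleton that agree except that $D^\pm(2j-1)=2z\pm1$. Their partitions $\lambda^\pm$ satisfy
$$R_{2z}(\lambda^+)=R_{2z}(\lambda^-)+1,\qquad R_k(\lambda^+)=R_k(\lambda^-)\ \text{ for }k>2z.$$
\end{lem}

\begin{proof}
For $k>2z$ the two paths have the same windows with more than $k$ elements, so \eqref{price} applies. For $k=2z$ the path $D^+$ has one extra such window, namely $W=\{j-z,\dots,j+z\}$. It suffices to show that $W$ is disjoint from all the others.

Let $t$ be the first time after $2j-1$ with $D^+(t)>2z$, if there is one. Then $D^+(t)=2z+1$ and $t=2i-1$ with $i>j$. Since $Z(i)\ge z$, we have $i>j+2z$. Hence $W_t=\{i-z,\dots,i+z\}$ lies strictly to the right of $W$, and so do all later windows. The argument for earlier times is symmetric.
\end{proof}

\begin{exam}
For $n=3$ the skeleton $(0,1,1,0)$ has a summit of height $1$. The two paths give the zero ideal and $\CC t_{13}$. Here $\lambda^+=(1,1,1)$ and $\lambda^-=(2,1)$, and the values of $R_2$ are $1$ and $0$.
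\end{exam}

\begin{cor}\label{spread}
For a uniformly random ideal $I$, any partition $\lambda$ and any $m\ge0$,
$$\PP\big(\lambda_I=\lambda,\ M(I)\ge m\big)\le2^{-m}.$$
\end{cor}

\begin{proof}
Fix a skeleton with $M\ge m$ and choose one summit of each height. Fix the signs at all other places. We claim that the $2^M$ remaining choices give distinct partitions. Given two of them, let $z$ be the greatest height of a summit at which they differ. By Lemma \ref{flip}, changing the sign at a lower summit leaves $R_{2z}$ unchanged, while changing it at this summit changes $R_{2z}$ by one. This proves the claim, and the bound follows by averaging.
\end{proof}

Finally we recall some probability. Let $E$ be as in Theorem \ref{thmA}(1).
\begin{enumerate}
\item[(B1)] For a uniformly random Dyck path, linearly interpolated, the process $n^{-1/2}D(2nt)$ converges in distribution to $E$ in $C[0,1]$ \cite{Ka}. For a uniformly random nonnegative path with $2n$ steps and free endpoint, the limit is $\sqrt2$ times the meander \cite{Bo}. Almost surely, every level set of either limit has measure zero.
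\item[(B2)] The image of Lebesgue measure under $E$ has a continuous density $L(y)$, the local time, and $\EE L(y)=2ye^{-y^2}$ (\cite{Ch}, \cite{BY}).
\item[(B3)] Let $\tau$ be the inverse of $t\mapsto\int_0^tds/E(s)$, extended by the value $1$. Then $E\circ\tau$ has the law of $L$. This is Jeulin's identity \cite{Je}, \cite{BY} in our normalization. Comparing supports, $\int_0^1dt/E(t)$ has the law of $\max E$.
\end{enumerate}

\section{Proof of Theorem \ref{thmA}}

\subsection{Type $A$}\label{typeA}

By (B1) and Skorokhod's theorem we may assume that $n^{-1/2}D(2nt)\to E(t)$ uniformly, almost surely. Then $H=O(\sqrt n)$, and $\omega=o(\sqrt n)$ because $E$ is uniformly continuous.

Fix $x>0$ and let $k$ be an even integer with $k=x\sqrt n+O(1)$. The error in Lemma \ref{estimate} is $o(n)$, and the sum there is a Riemann sum. Taking $r=n$ and using \eqref{tail}, we get
\begin{equation}\label{Rlimit}
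\frac{R_k(\lambda_{I_n})}{n}\longrightarrow\int_x^\infty\Lambda_E(y)\,dy.
\end{equation}
So the integral of $f_{I_n}$ over any compact interval in $(0,\infty)$ converges to that of $\Lambda_E$. All these functions are weakly decreasing. Also $\Lambda_E$ is continuous on $(0,\infty)$ by (B1) and vanishes for large $x$. It follows that $f_{I_n}\to\Lambda_E$ uniformly on $[\epsilon,\infty)$ for every $\epsilon>0$.

It remains to treat $x=0$. Put $X_n=f_{I_n}(0)$ and $X=\Lambda_E(0)$. By (B3), $X$ is finite. By monotone convergence, $\Lambda_E$ is continuous at $0$. The previous paragraph thus gives $\liminf X_n\ge X$ almost surely. On the other hand, $X_n$ converges in distribution to $X$ by (F3), (B1) and (B3). With $g=\arctan$ we obtain
$$\EE|g(X_n)-g(X)|=\EE\big(g(X_n)-g(X)\big)+2\,\EE\big(g(X)-g(X_n)\big)_+\longrightarrow0.$$
Hence $X_n\to X$ in probability. Monotonicity now gives uniform convergence on $[0,\infty)$ in probability, which proves (1).

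\subsection{Types $B$, $C$ and $D$}

Let $\CC^N$ be the natural representation, and use the usual coordinates $e_1,\dots,e_n$ for roots. The roots $e_i-e_j$ with $i,j\le r$ determine a subalgebra $\gl_r$.

\begin{lem}\label{sandwich}
Let $r<n$ and suppose that $e_i+e_j$ is a root of $I$ whenever $i<j\le r$. Let $\nu$ be the partition of $I\cap\gl_r$. Then for even $k$,
$$0\le R_k(\lambda_I)-2R_k(\nu)\le N-2r.$$
\end{lem}

\begin{proof}
The sum of the $k$ largest Jordan blocks of a nilpotent operator $x$ is the largest dimension of a $\CC[x]$-submodule with $k$ generators. A submodule of such a module also has $k$ generators, so this sum is subadditive in short exact sequences. An element of $I$ preserves $\CC^r\subset(\CC^r)^\perp\subset\CC^N$, and its Jordan types on the two outer subquotients are dominated by $\nu$. Therefore
$$\sum_{i\le k}(\lambda_I)_i\le2\sum_{i\le k}\nu_i+N-2r.$$

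Next take disjoint chains $S_1,S_2,\dots$ of sizes $\nu_1,\nu_2,\dots$ as in (F1). Let $x\in I$ be a sum of nonzero root vectors, one for each of the following roots:
\begin{itemize}
\item $e_a-e_b$, where $b$ follows $a$ in one of the chains;
\item $e_a+e_b$, where $a$ and $b$ are the last elements of nonempty chains $S_{2l-1}$ and $S_{2l}$.
\end{itemize}
On the weight spaces $\pm e_a$ with $a\in S_{2l-1}\cup S_{2l}$, the operator $x$ has two Jordan blocks of size $\nu_{2l-1}+\nu_{2l}$. Hence $\sum_{i\le k}(\lambda_I)_i\ge2\sum_{i\le k}\nu_i$ for even $k$. The two inequalities give the lemma.
\end{proof}

The ideals of type $C_n$ correspond to the ideals of $\gl_{2n}$ that are symmetric about the antidiagonal. These correspond to symmetric Dyck paths $D$ with $4n$ steps, and the first half of $D$ is an arbitrary nonnegative path. By (B1) we may assume that $n^{-1/2}D(2nt)\to E(t)$ uniformly on $[0,1]$, with $E$ as in (2). Again $H=O(\sqrt n)$ and $\omega=o(\sqrt n)$.

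Put $r=n-H$. No window meets both $\{1,\dots,r\}$ and $\{n+1,\dots,2n\}$. So $I$ contains every root $e_i+e_j$ with $i\le j\le r$. Lemmas \ref{estimate} and \ref{sandwich} then give \eqref{Rlimit} with $2\Lambda_E$ in place of $\Lambda_E$. As before, $f_{I_n}\to2\Lambda_E$ pointwise on $(0,\infty)$. Since $\int f_{I_n}=N/n\to2$, Scheff\'e's lemma gives convergence in $L^1$.

The root poset of $B_n$ is isomorphic to that of $C_n$. The isomorphism fixes $e_i-e_j$, sends $e_i$ to $e_i+e_n$, and sends $e_i+e_j$ to $e_i+e_{j-1}$ for $i<j$. The same proof therefore applies in type $B_n$.

In type $D_n$, call an ideal \emph{positive} if it contains the root $e_i+e_n$ whenever it contains $e_i-e_n$. Let $\sigma$ be the diagram automorphism $e_n\mapsto-e_n$, which preserves Jordan types. For every $I$, at least one of $I$ and $\sigma I$ is positive, and both are exactly when $I=\sigma I$. So for any function $F$ of the partition,
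\begin{equation}\label{typeD}
\sum_IF(\lambda_I)=2\sum_{I\text{ positive}}F(\lambda_I)-\sum_{I=\sigma I}F(\lambda_I).
\end{equation}
The root sets of positive ideals are the sets of short roots of the ideals of type $C_n$ having no long minimal root. They thus correspond to nonnegative paths with $2n-1$ steps followed by an up step. The $\sigma$-stable ideals correspond to the ideals of type $B_{n-1}$ under $e_i\pm e_n\mapsto e_i$.

The argument above applies to each of these two families and gives the same limit. The second family is contained in the first, so \eqref{typeD} expresses the average over all ideals as an affine combination of the two averages with bounded coefficients. This completes the proof. \qed

\begin{rmk}
In type $A$, (B2) gives
\begin{equation}\label{localtime}
\Lambda_E(x)=\int_x^\infty\frac{L(y)}{y}\,dy,\qquad \EE\Lambda_E(x)=2\int_x^\infty e^{-y^2}dy.
\end{equation}
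Also $\Lambda_E(x)$ is the measure of $\{s\mid E(\tau(s))>x\}$. By (B3), the limit shape of $\lambda_I^*$ therefore has the law of the decreasing rearrangement of $L$.
\end{rmk}

\section{Proof of Theorem \ref{thmB}}

The lower bounds come from the pigeonhole principle. There are at most $\exp(\pi\sqrt{2n/3})$ partitions of $n$, and $\pi\sqrt{2/3}<3$. So the classes with $N_\lambda<e^{-3\sqrt n}\Cat_n$ contain $o(\Cat_n)$ ideals altogether. This is the lower bound in (2).

The number of Dyck paths with $H\le m$ is \cite{dBKR}
$$\frac{2}{m+2}\sum_{j=1}^{m+1}\sin^2\Big(\frac{j\pi}{m+2}\Big)\Big(2\cos\frac{j\pi}{m+2}\Big)^{2n}\ \ge\ c\,m^{-3}\,4^ne^{-Cn/m^2},$$
where the inequality uses only the term $j=1$. Their partitions have at most $m$ parts, so they lie in at most $(n+1)^m$ classes. The choice $m=\lceil(n/\log n)^{1/3}\rceil$ gives the lower bound in (1).

For the upper bounds we show that $M(I)$ is large and apply Corollary \ref{spread}. Let $Y_0=0,Y_1,\dots$ be the \emph{free walk}, whose independent steps are $1,0,-1$ with probabilities $\frac14,\frac12,\frac14$. It is the skeleton of a simple random walk.

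\begin{lem}\label{onestage}
There are constants $\epsilon,\gamma\in(0,1)$ and $K\ge1$ with the following property. Let $T\ge1$ be an integer, and let $A\subset\mathbf Z$ have at most $\epsilon\sqrt T$ elements in $[0,K\sqrt T]$. Then with probability at least $\gamma$ both of the following hold:
\begin{enumerate}
\item the maximum of $Y_0,\dots,Y_{3T}$ is attained at exactly two times $j-1$ and $j$, with $T<j\le2T$;
\item this maximum is not in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
By the ballot theorem, $\rho_m:=\PP(Y_1,\dots,Y_m<0)\ge cm^{-1/2}$. Reading the walk backward from $j-1$ and forward from $j$, we see that (1) has probability
$$\sum_{j=T+1}^{2T}\tfrac12\,\rho_{j-1}\,\rho_{3T-j}\ge\tfrac T2\,\rho_{2T}^2\ge3\gamma$$
for a suitable $\gamma$. By Kolmogorov's inequality we can choose $K$ so that the maximum exceeds $K\sqrt T$ with probability at most $\gamma$. By reflection, the maximum equals a given $y\ge0$ with probability $\PP(Y_{3T}\in\{y,y+1\})\le CT^{-1/2}$. So it lies in $A\cap[0,K\sqrt T]$ with probability at most $C\epsilon$, which is at most $\gamma$ for small $\epsilon$.
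\end{proof}

Let $p$ be the even integer with $n/2\le p<n/2+2$. The \emph{middle} of a Dyck path is the sequence of steps left after removing the first $p$ and the last $p$ steps.

\begin{lem}\label{middle}
An event depending only on the middle of a uniformly random Dyck path has probability at most $C$ times its probability for a simple random walk.
\end{lem}

\begin{proof}
Let $a_y$ be the number of nonnegative paths with $p$ steps from height $0$ to height $y$. A middle with total increment $\Delta$ has at most $\sum_ya_ya_{y+\Delta}\le\sum_ya_y^2=\Cat_p$ completions. Finally $\Cat_p/\Cat_n\le C\,2^{-2(n-p)}$.
\end{proof}

Fix $T$. The skeleton of the middle has $n-p$ steps. Divide it into $s=\lfloor(n-p)/3T\rfloor$ consecutive \emph{stages} of $3T$ steps, and ignore any remainder. Measure heights from the beginning of the middle, and let $y_b$ be the height at which stage $b$ starts.

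We build sets $\emptyset=A_0\subset A_1\subset\dots\subset A_s=A$ as follows.
\begin{itemize}
\item Stage $b$ is \emph{open} if $A_{b-1}$ has at most $\epsilon\sqrt T$ elements in $[y_b,y_b+K\sqrt T]$.
\item Stage $b$ \emph{succeeds} if it has property (1) of Lemma \ref{onestage} and its maximum is not in $A_{b-1}$.
\item If it succeeds, $A_b$ is obtained by adjoining this maximum. Otherwise $A_b=A_{b-1}$.
\end{itemize}
Every value $z$ of the skeleton satisfies $2z\le H$. So if $H\le T$, each successful stage contains a summit, and
\begin{equation}\label{MA}
H\le T\ \Longrightarrow\ M(I)\ge|A|.
\end{equation}

For the free walk, an open stage succeeds with conditional probability at least $\gamma$, given the earlier stages. So the number of successes minus $\gamma$ times the number of open stages is a submartingale with increments bounded by $1$. Azuma's inequality and Lemma \ref{middle} give, for the Dyck path,
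\begin{equation}\label{azuma}
\PP\big(\text{at least $s/2$ stages are open and }|A|\le\gamma s/4\big)\le C\exp(-\gamma^2s/32).
\end{equation}

To prove (1), take $T=\lceil n^{2/3}\rceil$, so that $s\ge cn^{1/3}$. If some stage is not open, then $|A|>\epsilon\sqrt T\ge\epsilon n^{1/3}$. By \eqref{azuma}, we thus have $|A|\ge cn^{1/3}$ outside an event of probability at most $\exp(-cn^{1/3})$. The reflection principle and Hoeffding's inequality give
\begin{equation}\label{heighttail}
\#\{I\mid H\ge h\}\le\binom{2n}{n+h}\le4^ne^{-h^2/n}.
\end{equation}
Hence $\PP(H>T)\le Cn^{3/2}\exp(-n^{1/3})$. By \eqref{MA}, $\PP(M(I)<cn^{1/3})\le\exp(-cn^{1/3})$ for large $n$. Corollary \ref{spread} now gives the upper bound in (1).

To prove (2), use (B1) to choose $\kappa\ge1$ with $\PP(H>\kappa\sqrt n)\le\delta/6$ for large $n$. Take $T=\lceil\kappa\sqrt n\rceil$, so that $c\sqrt n/\kappa\le s\le\sqrt n$. Let $Q$ be the number of ordered pairs $(b,b')$ with $y_b=y_{b'}$. Since $\PP(Y_m=0)\le Cm^{-1/2}$, Lemma \ref{middle} gives
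$$\EE Q\le C\big(s+s^{3/2}T^{-1/2}\big)\le C\sqrt n.$$
Thus $Q\le C\sqrt n/\delta$ outside an event of probability at most $\delta/6$.

Let $U$ be the set of integers $y$ for which $[y,y+K\sqrt T]$ contains more than $\epsilon\sqrt T$ elements of $A$. Each element of $A$ lies in at most $2K\sqrt T$ of these intervals, so $|U|\le2K|A|/\epsilon$. A stage that is not open has $y_b\in U$. If at least $s/2$ stages are not open, the Cauchy--Schwarz inequality gives
$$(s/2)^2\le|U|\,Q\le C|A|\,Q.$$
In the opposite case \eqref{azuma} applies. Using \eqref{MA}, we conclude that there is $c'_\delta>0$ such that $m:=c'_\delta\sqrt n$ satisfies $\PP(M(I)<m)\le\delta/2$ for large $n$.

Suppose that $N_\lambda>2^{1-m}\Cat_n$. By Corollary \ref{spread}, at least half of the ideals in this class have $M(I)<m$. So all such classes together contain at most $\delta\,\Cat_n$ ideals. Replacing $\delta$ by $\delta/2$ and combining with the lower bound proves (2). \qed

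\section{Two applications}\label{applications}

From now on $\g=\gl_n$.

\subsection{Dual partitions}

The near agreement of $N_\lambda$ and $N_{\lambda^*}$ in the tables of \cite{FS} does not persist.

\begin{cor}\label{singular}
As $n\to\infty$,
$$\sum_{\lambda\vdash n}\min(N_\lambda,N_{\lambda^*})=o(\Cat_n).$$
Equivalently, $N_{\lambda_I^*}/N_{\lambda_I}\to0$ in probability for a uniformly random ideal $I$.
\end{cor}

\begin{proof}
Let $\mathcal Y\subset L^1(0,\infty)$ be the closed set of weakly decreasing nonnegative functions. Reflecting the region under the graph in the diagonal defines an isometry $f\mapsto f^*$ of $\mathcal Y$. By Theorem \ref{thmA} and Scheff\'e's lemma, the rescaled diagrams of $\lambda_I$ and $\lambda_I^*$ converge in distribution in $\mathcal Y$ to $\Lambda:=\Lambda_E$ and $\Lambda^*$.

Let $\mathcal S\subset\mathcal Y$ be the Borel set of functions with a bounded support $[0,a]$ such that $f(a-\eta)=o(\eta)$ as $\eta\downarrow0$. The local time is continuous and vanishes at $\max E$. So \eqref{localtime} shows that $\Lambda\in\mathcal S$ almost surely.

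The function $\Lambda$ is continuous and strictly decreasing on $[0,\max E]$, and $\Lambda^*$ is its inverse. Hence $\Lambda^*\in\mathcal S$ if and only if $(\Lambda(0)-\Lambda(x))/x\to\infty$ as $x\downarrow0$. By \eqref{localtime} this quotient has expectation at most $2$. Fatou's lemma shows that $\Lambda^*\notin\mathcal S$ almost surely.

Given $\delta>0$, there are therefore disjoint compact subsets of $\mathcal Y$, and so disjoint open subsets $V$ and $V'$, with $\PP(\Lambda\in V)>1-\delta$ and $\PP(\Lambda^*\in V')>1-\delta$. For large $n$ the same inequalities hold for the rescaled diagrams of $\lambda_I$ and $\lambda_I^*$. Bound the minimum by $N_{\lambda^*}$ when the diagram of $\lambda$ lies in $V$, and by $N_\lambda$ otherwise. The sum is then at most $2\delta\,\Cat_n$.

The second statement follows because the sum equals $\Cat_n\,\EE\min(1,N_{\lambda_I^*}/N_{\lambda_I})$.
\end{proof}

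\subsection{The dimension of the orbit}

The map $G\times^BI\to\overline{\orbit_I}$ has fibers contained in Springer fibers. For a typical ideal, its generic fiber has much smaller dimension than the Springer fiber containing it.

\begin{cor}
For a uniformly random ideal, $n^{-3/2}(n^2-\dim\orbit_I)$ converges in distribution to $\int_0^1E(t)\,dt$. The generic fiber of $G\times^BI\to\overline{\orbit_I}$ has dimension $o(n^{3/2})$ in probability.
\end{cor}

\begin{proof}
Use the coupling of \S\ref{typeA}. We have $n^2-\dim\orbit_I=\sum_k(2k-1)(\lambda_I)_k$, and $\lambda_I$ has $H=O(\sqrt n)$ parts. After division by $n^{3/2}$ this sum converges in probability to
$$\int_0^\infty2x\,\Lambda_E(x)\,dx=\int_0^1E(t)\,dt.$$
Also $n^2-\dim(G\times^BI)=n+\dim\nil-\dim I=\sum_jD(u_j)$. Since $|u_j-2j|\le H$, this has the same limit after the same division. Subtracting gives the second statement.
\end{proof}

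\section{Combinatorics}\label{combinatorics}

\subsection{Individual classes}

Despite Corollary \ref{singular}, a coarse symmetry between $N_\lambda$ and $N_{\lambda^*}$ holds for all partitions.

\begin{prop}
Let $\lambda\vdash n$ and $\mu=\lambda^*$. Then
$$\prod_{j\ge2}\Cat_{\mu_j}\le N_\lambda\le4^n\exp\big(-\max(\lambda_1,\mu_1)^2/n\big),$$
with equality on the left when $\lambda$ is a rectangle. Along any sequence of partitions with $n\to\infty$, the following are equivalent:
$$N_\lambda=4^{n-o(n)};\qquad N_{\lambda^*}=4^{n-o(n)};\qquad\max(\lambda_1,\mu_1)=o(n).$$
\end{prop}

\begin{proof}
The upper bound follows from \eqref{heighttail} and (F3).

For the lower bound, start a path with $\mu_1$ up steps. For $j=1,\dots,\lambda_1$, continue with $\mu_j$ down steps and $\mu_{j+1}$ up steps, in any order that never rises above height $\mu_j$. There are at least $\Cat_{\mu_{j+1}}$ such orders. The blocks of the resulting ideal $I$ have sizes $\mu_1,\mu_2,\dots$, so $\lambda_I^*\ge\mu$ in the dominance order. The $r$-th elements of the blocks form a chain of size $\lambda_r$, so $\lambda_I\ge\lambda$. Hence $\lambda_I=\lambda$.

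If $\lambda$ is a rectangle, an ideal in its class has $\lambda_1$ blocks of size at most $\mu_1=H$. They must all have size $\mu_1$, so the ideal arises from this construction. For each $j<\lambda_1$ there are then exactly $\Cat_{\mu_1}$ orders, which gives equality.

Finally, $\Cat_b\ge4^b(2b)^{-2}$ for $b\ge1$. By the inequality of the arithmetic and geometric means, the lower bound is at least $4^{n-\mu_1}(2n/\lambda_1)^{-2\lambda_1}$. Together with the upper bound this proves the equivalences.
\end{proof}

\subsection{Inner and outer moves}

Draw a minimal root $e_i-e_j$ of $I$ as an arc $(i,j)$. Following \cite[Section 6.2]{FS}, removing this root from $I$ is
\begin{itemize}
\item an \emph{inner move} if $i>1$ and no arc ends at $i$, or if $j<n$ and no arc starts at $j$;
\item an \emph{outer move} if $i>1$ and no arc starts at $i-1$, or if $j<n$ and no arc ends at $j+1$.
\end{itemize}
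It is shown there that inner moves preserve the largest part of $\lambda_I$ and that outer moves preserve its number of parts. The authors ask whether these are the only invariants.

\begin{prop}
Two ideals are connected by inner moves and their inverses if and only if their partitions have the same largest part. They are connected by outer moves and their inverses if and only if their partitions have the same number of parts.
\end{prop}

\begin{proof}
The arcs of an ideal form disjoint increasing paths. Apply inner moves until none is possible. Then every maximal path of arcs runs from $1$ to $n$. So either the ideal is zero, with largest part $1$, or its arcs form a single path $1=i_1<\dots<i_k=n$, with largest part $k$. Write $J(i_1,\dots,i_k)$ for the latter ideal.

Suppose an ideal has such a path among its arcs. No inner move removes an arc of this path, and these arcs stay minimal when other roots are removed. So the ideal reduces to $J(i_1,\dots,i_k)$.

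Now let $1<r<k$ and $i_r+1<i_{r+1}$. Consider the ideal whose arcs are those of the path, with $(i_r,i_{r+1})$ replaced by $(i_r+1,i_{r+1})$. Removing $(i_r+1,i_{r+1})$ is an inner move, and it makes $(i_r,i_{r+1})$ minimal. Removing $(i_{r-1},i_r)$ instead is also an inner move, and it makes $(i_{r-1},i_r+1)$ minimal. Hence $J(\dots,i_r,\dots)$ and $J(\dots,i_r+1,\dots)$ are connected. These shifts connect all sequences with the same $k$.

For outer moves, write the Dyck path as a word, with $1$ for an up step and $0$ for a down step. The moves are $001\to010$ and $011\to101$. If neither is possible, every factor $01$ lies inside a factor $1010$. The word is then $1^k(01)^{n-k}0^k$, which is determined by its height $k$.
\end{proof}

\end{document}
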